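\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vev}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Nonuniqueness for fractional conductivities]{A short proof of nonuniqueness in the inverse fractional conductivity problem with disjoint data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Railo and Zimmermann that exterior measurements on disjoint open sets do not determine a smooth fractional conductivity. The counterexample is a mollified Green measure, obtained from the Hahn--Banach theorem. The Dirichlet-to-Neumann maps are compared by a substitution in the Dirichlet principle. Both steps are computations with test functions. The same argument treats bounded domains and domains bounded in one direction, for all $n\geq1$ and $0<s<1$. In particular, it removes the restriction $s\leq n/4$ on unbounded domains while keeping the regularity $\gamma^{1/2}-1\in H^{2s,\frac{n}{2s}}(\R^n)$.
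\end{abstract}

\maketitle

\section{Introduction}

In the classical Calder\'on problem one tries to recover the coefficient of the equation $\Div(\gamma\nabla u)=0$ from voltages and currents on the boundary of a domain. This article concerns the fractional version of that problem, where the voltage is applied in one open subset of the exterior and the current is recorded in another.

Let $0<s<1$. Throughout, functions are real valued and $\Omega\subset\R^n$ is a nonempty open set which is \emph{bounded in one direction}, that is, contained in a slab $\{|x\cdot e|<R\}$ with $|e|=1$. Its exterior is $\Omega_e=\R^n\setminus\overline\Omega$. A \emph{conductivity} is a function $\gamma\in L^\infty(\R^n)$ with a positive lower bound, and $\gamma^{1/2}-1$ is its \emph{background deviation}. The fractional conductivity equation is defined by the form
\[
 B_\gamma(u,v)=\frac{C_{n,s}}{2}\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)\,
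 \frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\]
where $C_{n,s}>0$ is the constant in \eqref{eq:pv} below. The solution $u_f$ with exterior value $f\in H^s(\R^n)$ is the unique element of $f+\widetilde H^s(\Omega)$ which is $B_\gamma$-orthogonal to $\widetilde H^s(\Omega)$. The exterior Dirichlet-to-Neumann (DN) map is
\[
 \vev{\Lambda_\gamma f,g}=B_\gamma(u_f,g),\qquad f,g\in H^s(\R^n).
\]
We write $B_1$ and $\Lambda_1$ when $\gamma\equiv1$. Two conductivities have the same partial data on open sets $W_1,W_2\subset\Omega_e$ if $\Lambda_{\gamma_1}f|_{W_2}=\Lambda_{\gamma_2}f|_{W_2}$ for every $f\in C_c^\infty(W_1)$, or in other words if
\begin{equation}\label{eq:data}
 \vev{(\Lambda_{\gamma_2}-\Lambda_{\gamma_1})f,g}=0
 \quad\text{for all } f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2).
\end{equation}
Railo and Zimmermann proved that such data do not determine the conductivity when the two sets are disjoint.

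\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{RZ23a}}]\label{thm:RZ}
Let $0<s<\min(1,n/2)$, and suppose that $\Omega$ is bounded or that $s\leq n/4$. Let $W_1,W_2\Subset\Omega_e$ be nonempty, open and disjoint. Then \eqref{eq:data} holds for some smooth conductivities $\gamma_1\neq\gamma_2$ whose background deviations satisfy
\[
 m_1,m_2\in H^{2s,\frac n{2s}}(\R^n),\qquad m_1-m_2\in H^s(\R^n),
\]
and have supports disjoint from $W_1\cup W_2$.
\end{theorem}

Our purpose is to give a simpler proof. It yields the following stronger statement.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $0<s<1$, and let $\Omega$ be bounded in one direction. Let $W_1,W_2$ be nonempty disjoint open sets with $\dist(W_1\cup W_2,\Omega)>0$. There is a bounded smooth function $m\geq0$, not identically zero, such that
\begin{enumerate}
 \item[(i)] $m\in H^{\tau,p}(\R^n)$ for all $\tau\in\R$ and $1\leq p<\infty$;
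 \item[(ii)] $\supp m$ is disjoint from $W_1\cup W_2$, and is compact if $\Omega$ is bounded;
 \item[(iii)] the conductivities $\gamma_1\equiv1$ and $\gamma_2=(1+m)^2$ satisfy \eqref{eq:data}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:RZ} follows with $m_1=0$ and $m_2=m$, since a compact subset of $\Omega_e$ has positive distance from $\Omega$.

\begin{remark}
The proof applies equally to $tm$, so all the conductivities $(1+tm)^2$ with $t\geq0$ have the same partial data. As in \cite{RZ23a,RZ24}, we do not treat measurement sets at distance zero from $\Omega$.
\end{remark}

After a discussion of earlier work, Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:invariance} compares the DN maps, and Section~\ref{sec:construction} constructs $m$.

\subsection{On earlier work}

\subsubsection{Uniqueness}
The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU20}, who treated the Schr\"odinger equation. Covi \cite{Cov20} reduced the conductivity equation to that setting by a fractional Liouville transformation, and proved uniqueness for conductivities equal to one in $\Omega_e$. For conductivities that are unknown also in the exterior, uniqueness from overlapping measurement sets was shown in \cite{RZ23b,CRZ22,RZ24}. Uhlmann and Zimmermann \cite{UZ26} recently extended it to $L^\infty$ conductivities when $\Omega$ is bounded.

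\subsubsection{Counterexamples}
In \cite{RZ23a}, the equality of the data is deduced from the characterization \cite[Theorem 2.8]{RZ23b}. That result rests on a Liouville reduction for rough coefficients, on multiplication theorems in Bessel potential spaces, and on the DN map of a fractional Schr\"odinger equation. The function $m$ is found by solving an exterior value problem in $H^s$ on a neighborhood of $\Omega$ and mollifying the solution. For bounded $\Omega$, its sign comes from the maximum principle for weak solutions, applied on a smooth intermediate domain where two Sobolev spaces can be identified. For unbounded $\Omega$, the solution is rescaled instead, and the condition $s\leq n/4$ arises because only an $L^2$ bound is available. The later paper \cite[Theorem 1.6]{RZ24} follows the same scheme and reaches $s>n/4$ in the class $H^{s,n/s}$, through a Liouville reduction with Sobolev multipliers. We know of no other proof.

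\subsubsection{Sources of the present argument}
From \cite{RZ23a} we keep the choice $\gamma_1\equiv1$, the use of an $s$-harmonic background deviation, and the idea of mollifying a solution on a larger set. The identity \eqref{eq:ground} below is the ground state representation of \cite{FLS08,FS08}, and is also the smooth case of Covi's reduction. That an exterior potential contributes only a local term to the DN map is the mechanism of exterior determination in \cite{RZ23b}. Green functions of $(-\Delta)^s$ are classical \cite{Lan72}. The method of obtaining a Green function from the Hahn--Banach theorem was used for the Laplacian by Lax \cite{Lax52}; see also \cite{GS54}.

The simplification comes from two changes. First, we insert \eqref{eq:ground} into the Dirichlet principle, so that it is needed only for test functions. No Schr\"odinger equation or multiplication theorem is then required. Second, we mollify a finite positive measure instead of an $H^s$ solution. This gives the sign of $m$ and all its $L^p$ bounds at once, whether or not $\Omega$ is bounded.

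\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
Let $\vev{D}^\tau$ be the Fourier multiplier with symbol $(1+|\xi|^2)^{\tau/2}$. The space $H^{\tau,p}(\R^n)$ consists of the tempered distributions $u$ with $\vev{D}^\tau u\in L^p(\R^n)$, and $H^\tau=H^{\tau,2}$. The closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$ is $\widetilde H^s(\Omega)$. We write $C_0(\R^n)$ for the continuous functions tending to zero at infinity.

If $\rho\in C_c^\infty(\R^n)$ and $\mu$ is a finite positive measure, then $\rho*\mu$ is smooth and bounded. Since $\vev{D}^\tau\rho$ is a Schwartz function, Minkowski's inequality gives
\begin{equation}\label{eq:conv}
 \|\vev{D}^\tau(\rho*\mu)\|_{L^p}\leq\mu(\R^n)\,\|\vev{D}^\tau\rho\|_{L^p}<\infty,
 \qquad \tau\in\R,\ 1\leq p<\infty.
\end{equation}

\subsection{Fractional Laplacian and Dirichlet principle}
The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. It is injective on $C_c^\infty(\R^n)$ and, by the Riemann--Lebesgue lemma, maps this space into $C_0(\R^n)$. We use the standard formulas \cite[Section 3]{DPV12}
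\begin{align}
 (-\Delta)^s\phi(x)&=C_{n,s}\,\mathrm{p.v.}\!\int_{\R^n}\frac{\phi(x)-\phi(y)}{|x-y|^{n+2s}}\,dy,
 &&\phi\in C_c^\infty(\R^n),\label{eq:pv}\\
 B_1(u,v)&=\vev{(-\Delta)^su,v}_{H^{-s}\times H^s},
 &&u,v\in H^s(\R^n).\label{eq:B1}
\end{align}
Suppose that an open set $U$ lies in the slab $\{|x\cdot e|<R\}$. If $x\in U$ and $|w\cdot e|\geq2R$, then $x+w\notin U$. Hence
\begin{equation}\label{eq:kappa}
 C_{n,s}\int_{\R^n\setminus U}\frac{dy}{|x-y|^{n+2s}}
 \geq\kappa:=C_{n,s}\int_{|w\cdot e|\geq2R}\frac{dw}{|w|^{n+2s}}>0,
 \qquad x\in U.
\end{equation}
For $U=\Omega$ this gives $B_1(\phi,\phi)\geq\kappa\|\phi\|_{L^2}^2$ on $C_c^\infty(\Omega)$. Thus $B_\gamma$ is an equivalent inner product on $\widetilde H^s(\Omega)$, and $u_f$ is well defined.

The orthogonality defining $u_f$ shows that $\vev{\Lambda_\gamma f,g}=B_\gamma(u_f,u_g)$ is a symmetric bilinear form, and that $u_f$ minimizes $B_\gamma(u,u)$ over $f+\widetilde H^s(\Omega)$. By density we obtain the Dirichlet principle
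\begin{equation}\label{eq:dirichlet}
 \vev{\Lambda_\gamma f,f}=\inf_{\phi\in C_c^\infty(\Omega)}B_\gamma(f+\phi,f+\phi).
\end{equation}

\section{Invariance of disjoint data}\label{sec:invariance}

On an exterior set where it vanishes, an $s$-harmonic background deviation changes the DN map only by a multiplication operator. Disjoint measurements cannot detect such a change.

\begin{lemma}\label{lem:DN}
Let $W\subset\Omega_e$ be open, and let $m\in H^{2s}(\R^n)$ be smooth, bounded and nonnegative. Suppose that $(-\Delta)^sm=0$ in $\Omega$ and $m=0$ in $W$. Then $\gamma=(1+m)^2$ satisfies
\begin{equation}\label{eq:difference}
 \vev{(\Lambda_\gamma-\Lambda_1)f,g}=-\int_{\R^n}fg\,(-\Delta)^sm\,dx,
 \qquad f,g\in C_c^\infty(W).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=1+m$ and let $u\in C_c^\infty(\R^n)$. Writing $a_x=a(x)$ and $u_x=u(x)$, we have
\[
 a_xa_y(u_x-u_y)^2=(a_xu_x-a_yu_y)^2-(a_x-a_y)(a_xu_x^2-a_yu_y^2).
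\]
Integrate this against $\frac12C_{n,s}|x-y|^{-n-2s}$. Each term converges absolutely, because $u,au,au^2\in C_c^\infty(\R^n)$ and $m\in H^s(\R^n)$. By \eqref{eq:B1},
\begin{equation}\label{eq:ground}
 B_\gamma(u,u)=B_1(au,au)-\int_{\R^n}au^2\,(-\Delta)^sm\,dx.
\end{equation}
Take $u=f+\phi$ with $f\in C_c^\infty(W)$ and $\phi\in C_c^\infty(\Omega)$. Then $au=f+a\phi$ and $au^2=f^2+a\phi^2$. As $(-\Delta)^sm=0$ in $\Omega$, we get
\[
 B_\gamma(f+\phi,f+\phi)=B_1(f+a\phi,f+a\phi)-\int_{\R^n}f^2\,(-\Delta)^sm\,dx.
\]
Since $a$ is smooth and positive, $\phi\mapsto a\phi$ is a bijection of $C_c^\infty(\Omega)$. Taking the infimum over $\phi$ and using \eqref{eq:dirichlet} on both sides gives \eqref{eq:difference} for $g=f$. The general case follows by polarization.
\end{proof}

\section{Construction of the counterexamples}\label{sec:construction}

It remains to find a nonzero function $m$ as in Lemma~\ref{lem:DN}. We mollify a Green measure of a neighborhood of $\Omega$ whose pole lies outside $\Omega$.

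\begin{lemma}\label{lem:green}
Let $U\subset\R^n$ be open and bounded in one direction, and let $z\in U$. There is a finite positive measure $\mu$, supported in $\overline U$, such that
\begin{equation}\label{eq:green}
 \int(-\Delta)^s\phi\,d\mu=\phi(z)\qquad\text{for all }\phi\in C_c^\infty(U).
\end{equation}
\end{lemma}

\begin{proof}
With $\kappa$ as in \eqref{eq:kappa}, define a sublinear functional on $C_0(\R^n)$ by $N(F)=\kappa^{-1}\sup_U\max(F,0)$. Then
\[
 \phi(z)\leq N((-\Delta)^s\phi)\qquad\text{for all }\phi\in C_c^\infty(U).
\]
Indeed, if $\phi(z)>0$, then $\phi$ attains its maximum at some $x\in U$. At this point the integrand in \eqref{eq:pv} is nonnegative, and keeping only $y\notin U$ gives $(-\Delta)^s\phi(x)\geq\kappa\phi(x)\geq\kappa\phi(z)$.

By the Hahn--Banach theorem, the linear functional $(-\Delta)^s\phi\mapsto\phi(z)$ on $(-\Delta)^sC_c^\infty(U)$ extends to a linear functional $\ell\leq N$ on $C_0(\R^n)$. The inequalities $-N(-F)\leq\ell(F)\leq N(F)$ show that $\ell$ is bounded and positive, and that $\ell(F)=0$ if $F=0$ in $U$. By the Riesz representation theorem, $\ell$ is integration against a finite positive measure supported in $\overline U$.
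\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=W_1\cup W_2$, $r=\frac14\dist(W,\Omega)$ and $d(x)=\dist(x,\Omega)$. By continuity there is a point $z$ with $d(z)=r$. The open set $U=\{d<2r\}$ contains $z$ and is bounded in one direction. Let $\mu$ be the measure from Lemma~\ref{lem:green}. Choose an even function $\rho\in C_c^\infty(\{|x|<r\})$ with $\rho\geq0$ and $\rho(0)>0$, and set
\[
 m=\rho*\mu.
\]
This function is smooth, bounded and nonnegative. It satisfies (i) by \eqref{eq:conv}, and it satisfies (ii) because $\supp m\subset\{d\leq3r\}$.

If $d(x)\leq r$, then $\rho(\cdot-x)\in C_c^\infty(U)$. The operator $(-\Delta)^s$ commutes with convolutions and translations, and $(-\Delta)^s\rho$ is even. Therefore \eqref{eq:green} gives
\[
 (-\Delta)^sm(x)=\int\big((-\Delta)^s\rho\big)(y-x)\,d\mu(y)=\rho(z-x)
 \qquad\text{whenever }d(x)\leq r.
\]
At $x=z$ the right side is positive, so $m\not\equiv0$. For $x\in\Omega$ it vanishes, since $|z-x|\geq r$. Hence Lemma~\ref{lem:DN} applies. If $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$, then $fg=0$, and \eqref{eq:difference} proves (iii).
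\end{proof}

\end{document}
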